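# A short proof of Park's multiplier theorem for Triebel–Lizorkin spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** B. J. Park found sharp Herz-space conditions for a Fourier multiplier to be bounded on $\dot F_p^{0,q}$, $0<p,q\le\infty$. We prove his theorem, with all its endpoints and its weighted form, from Hölder's inequality, Young's inequality and the scalar Hardy–Littlewood maximal theorem. The main step is a pointwise inequality that moves a weight across a convolution. We also show that the list of exponents is complete, including the case $p=\infty$, $q<1$ left open in Park's paper.

## 1. The theorem

Let $\mathcal D_k$ be the family of half-open dyadic cubes of side $2^{-k}$ in $\mathbb R^d$. For a sequence of functions $g=(g_k)_{k\in\mathbb Z}$ put $\|g\|_{p,q}=\|g\|_{L^p(\ell^q)}$, except that for $q<p=\infty$,
$$\|g\|_{\infty,q}=\sup_{\mu\in\mathbb Z,\ P\in\mathcal D_\mu}\Big(\frac1{|P|}\int_P\sum_{k\ge\mu}|g_k|^q\Big)^{1/q}.$$
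We write $\|g\|_\theta=\|g\|_{\theta,\theta}$ for the quasi-norm of $L^\theta(\mathbb Z\times\mathbb R^d)$. Products of sequences are termwise.

Let $\Pi_k$ be the usual Littlewood–Paley operators, with symbols supported in $2^{k-1}\le|\xi|\le2^{k+1}$. Then $\|f\|_{\dot F_p^{0,q}}=\|(\Pi_kf)\|_{p,q}$.

Let $B_0=\{|x|\le2\}$ and $B_l=\{2^l<|x|\le2^{l+1}\}$ for $l\ge1$. The Herz quasi-norm is
$$\|\kappa\|_{K_u^{s,t}}=\big\|\big(2^{ls}\|\kappa\|_{L^u(B_l)}\big)_{l\ge0}\big\|_{\ell^t}.$$
We use the same notation on $\mathbb Z^d$ with counting measure. For a sequence $\omega=(\omega_l)_{l\ge0}$, the function $\omega\kappa$ equals $\omega_l\kappa$ on $B_l$.

Fix a smooth $\varphi$ supported in $1/4\le|\xi|\le4$ and equal to $1$ on $1/2\le|\xi|\le2$. For $m\in L^\infty$ put
$$T_mf=(m\hat f)^\vee,\qquad \kappa_k=(m(2^k\cdot)\varphi)^\vee,\qquad \mathcal K_u^{s,t}[m]=\sup_k\|\kappa_k\|_{K_u^{s,t}}.$$
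Throughout, $p\ne q$ unless stated otherwise, $\bar\theta=\min(1,\theta)$, and
$$r=\min(1,p,q),\qquad \sigma=d\Big(\frac1r-\frac1u\Big)_+,\qquad \frac1\rho=\Big|\frac1p-\frac1q\Big|.$$

**Theorem 1** (Park [10]). *Let $0<p,q,u,t\le\infty$, $p\neq q$ and $s\in\mathbb R$. The estimate*
$$\|T_mf\|_{\dot F_p^{0,q}}\lesssim\mathcal K_u^{s,t}[m]\,\|f\|_{\dot F_p^{0,q}}\tag{1}$$
*holds in each of the following cases:*

* (i) $s>\sigma$;
* (ii) $s=\sigma$, $t\le r<u$ *and* $r<1$;
* (iii) $s=\sigma$, $t\le r=1<u$, $1<p<\infty$ *and* $|1/p-1/q|<1-1/u$.

*Moreover:*

* (iv) *if $u\le r$ and $\omega$ is positive and nondecreasing with $1/\omega\in\ell^\rho$, then (1) holds with $\|1/\omega\|_{\ell^\rho}\sup_k\|\omega\kappa_k\|_u$ in place of $\mathcal K_u^{s,t}[m]$.*

Parts (i)–(iii) together are Theorems 2.2–2.5 of [10]. Part (iv) is Theorem 4.1 there.

### Previous work

For $u=t=2$, part (i) goes back to Hörmander [9] on $L^p$, to Calderón and Torchinsky [3] on $H^p$, and to Triebel [16] for $p,q<\infty$. Baernstein and Sawyer [1] proved Herz endpoint estimates on $H^p$, $p<1$, and a weighted estimate on $H^1$. Seeger [15] proved (iv) for $p,q\ge1$ and $u=1$.

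The only proof of the full theorem that I know is Park's. It uses:

* the $\varphi$-transform and the atomic decomposition;
* Seeger's sharp-function characterization of $\dot F_p^{0,q}$;
* the Fefferman–Stein and Peetre inequalities, and their $\dot F_\infty$ analogue from [11];
* duality of $\dot F$-spaces;
* real and complex interpolation.

The later paper [12] uses similar tools. In [13], sharp bounds for a single shift common to all scales are proved by the sharp maximal function and duality; the endpoints (ii) and (iii) are not treated there. The recent paper [2] extends the Besov case, where scales do not interact, to matrix weights.

### What is new

The proof in Sections 2–4 is self-contained and invokes none of the listed results. Parts (i), (ii) and (iv), for all $p$ and $q$, follow from the pointwise inequality (3) below. Part (iii) follows from Young's inequality on cubes. Section 5, which is not needed for Theorem 1, proves that (1) holds only in cases (i)–(iii). This converse is due to Park except when $p=\infty$ and $q<\min(1,u)$, which he left open.

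Several ingredients are classical. Sampling on dyadic cubes follows Plancherel–Pólya and Frazier–Jawerth [6]. Using powers of partial sums as weights is a device from martingale theory [7, 8, 14]; compare the factorization of tent spaces in [5]. Estimating near interactions in $L^q$ and far ones in $L^p$ is also the principle behind [15] and [10].

### The starting identity

Define $C_kg(x)=\int\kappa_k(z)g(x-2^{-k}z)\,dz$. Then
$$\Pi_kT_mf=C_k\Pi_kf .$$
Under the hypotheses of Theorem 1, Lemma 5 below gives $\sup_k\|\kappa_k\|_1<\infty$ and $\|\Pi_kf\|_\infty\lesssim2^{kd/p}\|f\|_{\dot F_p^{0,q}}$. Thus $T_mf=\sum_kC_k\Pi_kf$ is defined modulo polynomials for every $f\in\dot F_p^{0,q}$, and no density argument is needed.

## 2. Young's inequality on cubes

**Proposition 2.** *Let $1<p<\infty$, $1\le q\le\infty$, $1<u\le\infty$ and $u'<\rho$. For any kernels with $\|\kappa_k\|_{K_u^{d/u',1}}\le1$ and any measurable $g_k$,*
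$$\|(C_kg_k)\|_{p,q}\lesssim\|g\|_{p,q}.$$

*Proof.* Passing to adjoints reflects the kernels, replaces $(p,q)$ by $(p',q')$ and preserves $\rho$. So we may assume $q<p$. Then $q<\rho$. Decreasing $u$ weakens the hypothesis, by Hölder's inequality on each $B_l$. So we may also assume $q\le u'<\rho$.

Let $w\ge0$ with $\|w\|_\rho=1$. Put $W=(M(w^{u'}))^{1/u'}$, where $M$ is the Hardy–Littlewood maximal operator. Then $\|W\|_\rho\lesssim1$.

Let $C_{k,l}$ be the part of $C_k$ coming from $z\in B_l$, and let $R\in\mathcal D_{k-l-1}$. The function $C_{k,l}(1_Rg_k)$ is supported in $3R$. Young's inequality bounds it in $L^\theta$, where $1/\theta=1/q-1/u'$. Hölder's inequality then gives
$$\begin{aligned}
\|w\,C_{k,l}(1_Rg_k)\|_q&\le\|w\|_{L^{u'}(3R)}\,2^{kd/u'}\|\kappa_k\|_{L^u(B_l)}\|1_Rg_k\|_q\\
&\lesssim2^{ld/u'}\|\kappa_k\|_{L^u(B_l)}\|1_RWg_k\|_q .
\end{aligned}$$
Sum the $q$-th powers over $R$, using the bounded overlap of the cubes $3R$. Then sum the norms over $l$. This gives $\|w\,C_kg_k\|_q\lesssim\|Wg_k\|_q$ for each $k$. Hence
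$$\|(w\,C_kg_k)\|_q\lesssim\|W\|_\rho\|g\|_{p,q}\lesssim\|g\|_{p,q}.$$
The supremum of the left side over $w$ is $\|(C_kg_k)\|_{p,q}$. ∎

This proves Theorem 1(iii).

## 3. A discrete inequality

Call $b=(b_k)$ *adapted* if each $b_k$ is nonnegative and constant on the cubes of $\mathcal D_k$. Given $a_k:\mathbb Z^d\to[0,\infty)$, put
$$A_kg(x)=\sum_{n\in\mathbb Z^d}a_k(n)\,g(x-2^{-k}n),\qquad Ab=(A_kb_k).$$
If $b$ is adapted, so is $Ab$. Since $\|\cdot\|_\theta^{\bar\theta}$ is subadditive, every measurable $g$ satisfies
$$\|A_kg\|_\theta\le\|a_k\|_{\bar\theta}\|g\|_\theta\qquad(0<\theta\le\infty).\tag{2}$$

**Proposition 3.** *Assume that one of the following holds for all $k$:*

* (a) $\|a_k\|_{\bar q}\le1$ *and* $\|\omega a_k\|_{\bar p}\le1$, *where $\omega$ is a fixed positive nondecreasing sequence with* $\|1/\omega\|_{\ell^\rho}\le1$;
* (b) $\|a_k\|_{K_u^{s,p}}\le1$, *where $p<u\le\bar q$ and $s=d/p-d/u$.*

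*Then $\|Ab\|_{p,q}\lesssim\|b\|_{p,q}$ for all adapted $b$.*

The next lemma replaces the mixed norm by a weighted $L^q$ norm, and controls how the weight changes under a shift.

**Lemma 4.** *Let $p<\infty$, and let $h$ be adapted with $\|h\|_{p,q}=1$. There are adapted sequences $w,e$ and a function $W\ge0$ such that $\|e\|_\rho+\|W\|_\rho\lesssim1$ and*
$$w_k(x)\le W(y)+\max_{0\le j\le l}e_{k-j}(x)\qquad\text{whenever } l\ge0,\ |x-y|\le2^{l+1-k}.\tag{3}$$
*If $q<p$, then $\|wh\|_q\gtrsim1$. If $p<q$, then $h=wg$ with $g\geq 0$ and $\|g\|_q\lesssim1$.*

*Proof.* Let $S_k=\|(h_i)_{i\le k}\|_{\ell^q}$ and $S=\sup_kS_k$, so that $\|S\|_p=1$. The sequence $(S_k)$ is adapted, so $S_k\le2^{kd/p}$. In particular $S_k\to0$ as $k\to-\infty$. Let $w_k$ be $S_k^{p/\rho}$ rounded up to an integer power of $2$, with $w_k=0$ where $S_k=0$.

For $q<\infty$, omitting terms with $S_k=0$, the sum
$$\sum_kh_k^qS_k^{p-q}=\sum_k(S_k^q-S_{k-1}^q)\,(S_k^q)^{p/q-1}$$
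is a right-endpoint Riemann sum for $\int_0^{S^q}\tau^{p/q-1}d\tau=\frac qpS^p$. It is at least this integral if $q<p$, and at most this integral if $p<q$. Since $w_k^q\approx S_k^{|p-q|}$, integration gives the last two assertions, with $g=h/w$ and $0/0=0$. For $q=\infty$ we have $\rho=p$, so $h_k\le w_k$.

Now record the jumps of $w$: let $e_i=w_i1_{\{w_i>w_{i-1}\}}$. Then $w_k=\max_{i\le k}e_i$. At each point the nonzero $e_i$ are distinct powers of $2$ not exceeding $2S^{p/\rho}$. Therefore $\sum_ie_i^\rho\lesssim S^p$ and $\|e\|_\rho\lesssim1$.

For $y\in Q\in\mathcal D_i$ let $e_i^*(y)=\max_{3Q}e_i$, and put $W=\sup_ie_i^*$. Then
$$\|W\|_\rho^\rho\le\sum_i\|e_i^*\|_\rho^\rho\le3^d\|e\|_\rho^\rho .$$
If $|x-y|\le2^{l+1-k}$ and $i<k-l$, then $|x-y|\le2^{-i}$, so $e_i(x)\le W(y)$. The remaining indices $k-l\le i\le k$ give the maximum in (3). ∎

*Proof of Proposition 3.* Under (a), let $A_k^\omega$ be the operator with kernel $\omega a_k$. Given $w,e,W$ satisfying (3), put $v_k=\sup_{j\ge0}e_{k-j}/\omega_j$. Bounding this supremum by an $\ell^\rho$ sum, and using that $\omega$ is nondecreasing, we get
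$$\|v\|_\rho\le\|e\|_\rho,\qquad\max_{0\le j\le l}e_{k-j}\le\omega_lv_k.\tag{4}$$

**Case $q<p$.** Only (a) can hold. Apply (3) with $y=x-2^{-k}n$, $n\in B_l$. With (4), this gives
$$w_k\,A_kb_k\le A_k(Wb_k)+v_k\,A_k^\omega b_k .$$
By (2) and Hölder's inequality,
$$\|w\,Ab\|_q\lesssim\|Wb\|_q+\|e\|_\rho\|b\|_p.\tag{5}$$

Suppose $p<\infty$. By monotone convergence we may assume that the $a_k$ are finitely supported and that $b$ involves finitely many cubes. We may then normalize $\|Ab\|_{p,q}=1$. Take $w,e,W$ from Lemma 4 with $h=Ab$. Since $\|Wb\|_q\le\|W\|_\rho\|b\|_{p,q}$ and $\|b\|_p\le\|b\|_{p,q}$, inequality (5) gives $1\lesssim\|b\|_{p,q}$, as required.

Suppose $p=\infty$, so that $\rho=q$. Fix $P\in\mathcal D_\mu$ and discard the $b_k$ with $k<\mu$. Take
$$e_\mu=|P|^{-1/q}1_P,\qquad e_i=0\ \ (i\ne\mu),\qquad w_k=\max_{i\le k}e_i,\qquad W=|P|^{-1/q}1_{3P}.$$
Then (3) holds as before, and $\|e\|_q=1$. Also $\|Wb\|_q\le3^{d/q}\|b\|_{\infty,q}$, and $\|b\|_\infty\le\|b\|_{\infty,q}$ because $b$ is adapted. So (5) is the required estimate on $P$.

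**Case $p<q$.** Normalize $\|b\|_{p,q}=1$ and write $b=wg$ by Lemma 4. Let $A_{k,l}$ have kernel $a_k1_{B_l}$. Apply (3) with $x=y-2^{-k}n$ to get
$$A_kb_k\le W\,A_kg_k+E_k,\qquad E_k=\sum_{l\ge0}A_{k,l}\Big(g_k\max_{0\le j\le l}e_{k-j}\Big).$$
Either hypothesis gives $\|a_k\|_{\bar q}\le1$, so
$$\|W\,Ag\|_{p,q}\le\|W\|_\rho\|Ag\|_q\lesssim1 .$$
Since $\|E\|_{p,q}\le\|E\|_p$, it remains to show that $\|E\|_p\lesssim1$.

Under (a), (4) gives $E_k\le A_k^\omega(v_kg_k)$. Hence $\|E\|_p\le\|vg\|_p\le\|v\|_\rho\|g\|_q\lesssim1$.

Under (b), let $j\le l$ and $P\in\mathcal D_{k-j}$. The function $A_{k,l}(1_Pe_{k-j}g_k)$ is supported in a set of measure $\lesssim2^{(l-j)d}|P|$, and $e_{k-j}$ is constant on $P$. Use Hölder's inequality on this set, then (2) in $L^u$, then Hölder's inequality on $P$:
$$\begin{aligned}
\|A_{k,l}(1_Pe_{k-j}g_k)\|_p&\lesssim2^{(l-j)s}|P|^{1/p-1/u}\|a_k\|_{\ell^u(B_l)}\|e_{k-j}g_k\|_{L^u(P)}\\
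&\le2^{-js}\cdot2^{ls}\|a_k\|_{\ell^u(B_l)}\cdot\|e_{k-j}\|_{L^\rho(P)}\|g_k\|_{L^q(P)}.
\end{aligned}$$
As $p<1$, we may add $p$-th powers. Sum over $l$ using (b), and then over $(k,P)$ using Hölder's inequality with $p/\rho+p/q=1$. Since $s>0$,
$$\|E\|_p^p\lesssim\sum_{j\ge0}2^{-jsp}\|e\|_\rho^p\|g\|_q^p\lesssim1.\qquad∎$$

## 4. Proof of Theorem 1

Let $g_k=\Pi_kf$, and define
$$a_k(n)=\sup_{n+[-1,1]^d}|\kappa_k|,\qquad b_k=\sum_{Q\in\mathcal D_k}1_Q\sup_Q|g_k|.$$
Splitting the integral $C_kg_k(x)=2^{kd}\int\kappa_k(2^k(x-y))g_k(y)\,dy$ over the cubes of $\mathcal D_k$ gives
$$|\Pi_kT_mf|\le A_kb_k.\tag{6}$$
Passing to these suprema costs only a constant. This is standard (compare [6] and [2, Lemma 3.5]), but we include the proof.

**Lemma 5.**

* (a) $\|b\|_{p,q}\lesssim\|g\|_{p,q}$.
* (b) *If $\lambda_l>0$ and $\lambda_{l+1}\approx\lambda_l$, then $\|\lambda a_k\|_{K_u^{0,t}}\lesssim\|\lambda\kappa_k\|_{K_u^{0,t}}$.*

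*Proof.* If $F$ is a tempered distribution with spectrum in $|\xi|\le4$, then for all $0<\theta\le\infty$ and $N>0$,
$$\sup_{|y-x|\le\sqrt d}|F(y)|\lesssim\|(1+|x-\cdot|)^{-N}F\|_\theta.\tag{7}$$
To see this, fix a Schwartz function $\psi$ with compact spectrum and $\psi(0)=1$. Then $G=F\psi(\cdot-y)$ is a Schwartz function with spectrum in a fixed ball, and it suffices to show $\|G\|_\infty\lesssim\|G\|_\theta$. For $\theta\ge1$ this holds because $G$ equals its convolution with a fixed Schwartz function. For $\theta<1$ it follows from $\|G\|_\infty\lesssim\|G\|_1\le\|G\|_\infty^{1-\theta}\|G\|_\theta^\theta$.

(a) Rescaling (7) gives, for $\theta<\infty$ and every $N$,
$$b_k(x)^\theta\lesssim\int(1+|z|)^{-N}|g_k(x-2^{-k}z)|^\theta\,dz.\tag{8}$$
If $p<\infty$, take $\theta<\min(p,q)$ and apply Proposition 2 with exponents $p/\theta$, $q/\theta$ and $u=\infty$.

If $p=\infty$, take $\theta=q$ and fix $P\in\mathcal D_\mu$. The sets $P-2^{-k}z$, $k\ge\mu$, all lie in one union of $O((1+|z|)^d)$ cubes of $\mathcal D_\mu$. Therefore
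$$\frac1{|P|}\int_P\sum_{k\ge\mu}b_k^q\lesssim\|g\|_{\infty,q}^q\int(1+|z|)^{d-N}dz,$$
and we take $N>2d$.

(b) For $n\in B_l$ and $y\in B_j$ we have $1+|n-y|\gtrsim2^{|l-j|}$. Apply (7) to $\kappa_k$ with $x=n$ and $\theta=u$, and take the $\ell^u$ norm over $n\in B_l$. Part of the decay makes the sum over $n$ converge. The rest gives, for every $N$,
$$\|a_k\|_{\ell^u(B_l)}\lesssim\sup_j2^{-N|l-j|}\|\kappa_k\|_{L^u(B_j)}.$$
Multiply by $\lambda_l\le2^{C|l-j|}\lambda_j$, choose $N>C$, and take $\ell^t$ norms. ∎

Part (iii) was proved in Section 2. For the other parts, (6) and Lemma 5(a) reduce matters to checking the hypotheses of Proposition 3, up to constants.

In cases (i) and (ii), normalize $\mathcal K_u^{s,t}[m]=1$. Lemma 5(b) gives $\|a_k\|_{K_u^{s,t}}\lesssim1$. We use the elementary bound
$$\|a_k\|_{\ell^\theta(B_l)}\lesssim2^{ld(1/\theta-1/u)_+}\|a_k\|_{\ell^u(B_l)}.\tag{9}$$

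**(i)** By (9), $\|a_k\|_{\ell^r(B_l)}\lesssim2^{-l(s-\sigma)}$. Since $r\le\bar p,\bar q$, hypothesis (a) holds with $\omega_l=C2^{\varepsilon l}$, where $0<\varepsilon<s-\sigma$.

**(ii), $q<p$.** Here $r=q<\min(u,\bar p)$. By (9) and $t\le q$, we have $\|a_k\|_q\lesssim1$. Also $\|a_k\|_{\ell^{\bar p}(B_l)}\lesssim2^{-l\delta}$, where $\delta=d/q-d/\min(u,\bar p)>0$. So (a) holds with $\omega_l=C2^{\delta l/2}$.

**(ii), $p<q$.** Here $r=p<\min(u,\bar q)$. By (9) and $t\le p$, hypothesis (b) holds with $\min(u,\bar q)$ in place of $u$.

**(iv)** Replace $\omega_l$ by the smaller weight $\min_{j\le l}2^{l-j}\omega_j$. The new weight satisfies $\omega_l\le\omega_{l+1}\le2\omega_l$. Summing a geometric series shows that $\|1/\omega\|_{\ell^\rho}$ grows by at most a constant factor. Normalize $\|1/\omega\|_{\ell^\rho}=1$, so that $\omega\ge1$. Since $u\le r$, Lemma 5(b) with $t=u$ gives
$$\max\big(\|a_k\|_{\bar q},\|\omega a_k\|_{\bar p}\big)\le\|\omega a_k\|_u\lesssim\|\omega\kappa_k\|_u .$$
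So (a) holds after normalizing $m$. This completes the proof of Theorem 1. ∎

**Remarks.**

1. The argument for (iv) proves the stronger bound
$$\|T_m\|_{\dot F_p^{0,q}\to\dot F_p^{0,q}}\lesssim\sup_k\|\kappa_k\|_{\bar q}+\|1/\omega\|_{\ell^\rho}\sup_k\|\omega\kappa_k\|_{\bar p}.$$
For example, on $\dot F_\infty^{0,q}$ with $q<1$ it suffices that the $\kappa_k$ be bounded in $L^q\cap L^1((1+|x|)^\varepsilon dx)$.

2. Park's Besov theorem [10, Theorem 2.1], which contains the case $p=q$, needs only one scale. By (6), (2) and (7), $\|\Pi_kT_mf\|_p\lesssim\|a_k\|_{\bar p}\|\Pi_kf\|_p$. By (9) and Lemma 5(b), $\|a_k\|_{\bar p}\lesssim\mathcal K_u^{s,\bar p}[m]$ for $s=d(1/\bar p-1/u)_+$.

3. The estimates use only that the spectra of $\kappa_k$ and $g_k(2^{-k}\cdot)$ lie in a fixed ball. They therefore also cover $\dot F_p^{\alpha,q}$ and the inhomogeneous versions in [10].

## 5. The conditions are necessary

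**Theorem 6.** *Let $p\ne q$. If (1) holds for all $m\in C_c^\infty(\mathbb R^d\setminus\{0\})$, then one of (i)–(iii) holds.*

*Proof.* **Step 0: passage to the discrete problem.** We claim that
$$\|Ab\|_{p,q}\lesssim\sup_k\|a_k\|_{K_u^{s,t}}\|b\|_{p,q}\tag{10}$$
for finitely many finitely supported $a_k\geq0$ and adapted $b$ involving finitely many cubes.

The space does not depend on the choice of Littlewood–Paley partition. So assume that the symbol of $\Pi_0$ is nonnegative and equals $1$ on $0.9\le|\xi|\le1.1$. Take a Schwartz function $\eta\ge0$ with spectrum in $|\xi|\le0.1$ and $\eta\ge1$ on $[-1,1]^d$. With $\eta_k=2^{kd}\eta(2^k\cdot)$, put
$$m^\vee(x)=\sum_ke^{2\pi i2^kx_1}A_k\eta_k(x),\qquad f(x)=\sum_ke^{2\pi i2^kx_1}(\eta_k*b_k)(x).$$
Then $|\Pi_kT_mf|=\eta_k*\eta_k*A_kb_k\ge A_kb_k$. Also $|\Pi_kf|=\eta_k*b_k$, so Proposition 3(a) with the kernel $(1+|n|)^{-N}$ gives $\|f\|_{\dot F_p^{0,q}}\lesssim\|b\|_{p,q}$. Finally, for every $N$,
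$$|\kappa_k(x)|\lesssim\sum_{|i|\le2}\big\|(1+|2^ix-\cdot|)^{-N}a_{k+i}\big\|_{\ell^u}.$$
The proof of Lemma 5(b), with sum and integral exchanged, now gives $\mathcal K_u^{s,t}[m]\lesssim\sup_k\|a_k\|_{K_u^{s,t}}$. This proves (10).

**Step 1: either $s>\sigma$, or $s=\sigma$ and $t\le r$.** We show that finitely supported $a\ge0$ satisfy
$$\|a\|_r\lesssim\|a\|_{K_u^{s,t}}.\tag{11}$$
Let $U=[0,1)^d$. Use only the level $k=0$ in (10). Taking $b_0=1_U$ bounds $\|a\|_p$. Taking $b_0$ to be the indicator of a very large cube bounds $\|a\|_1$.

It remains to bound $\|a\|_q$ when $q<p$. We use a variant of the constructions in [4] and [11]. Choose an integer $J\ge1$ with $a$ supported in $|n|<2^{J-1}$, and let $L=2^{Jd}$. For $k=J,2J,\dots,LJ$ put $a_k=a$. In each cube of $\mathcal D_{k-J}$ contained in $U$, select the cube of $\mathcal D_k$ whose lower corner is its centre. Let $b_k$ be the indicator of the union of the selected cubes.

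The translates of $b_k$ occurring in $A_kb_k$ have disjoint supports in $U$, each of measure $1/L$. Hence $\|Ab\|_{p,q}\ge\|Ab\|_q=\|a\|_q$. So it suffices to show that $\|b\|_{p,q}\lesssim1$.

* On $U$, the $b_k$ are $L$ independent indicators of probability $1/L$. Thus $\int_U\exp(\sum_kb_k)\le(1+2/L)^L\le 8$. This settles $p<\infty$.
* The average of $b_k$ over $P\in\mathcal D_\mu$ is at most $1/L$ when $k\ge\mu+J$, and at most one of our levels lies in $[\mu,\mu+J)$. Thus $\|b\|_{\infty,q}^q\le2$.

This proves (11). If $u>r$, apply it to kernels constant on each $B_l$. If $u\le r$, apply it to kernels supported at one point of each $B_l$. In both cases we get $\|(2^{l\sigma}c_l)\|_{\ell^r}\lesssim\|(2^{ls}c_l)\|_{\ell^t}$ for all finite sequences $c$, which proves the assertion.

From now on assume $s=\sigma$.

**Step 2: $u>r$, and $\rho>u'$ if $r=1$.** Choose distinct $n_k\in\mathbb Z^d$, $k\ge1$, with $|n_k|\lesssim k^{1/d}$. Suppose that the $a_k$ are bounded in $K_u^{s,t}$ and that $A_k1_Q\ge\lambda_k1_{Q+n_k}$ for $Q\in\mathcal D_0$.

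Test (10) on $b_k=c_k1_U$ if $p<q$, and on $b_k=c_k1_{U-n_k}$ if $q<p$. This gives $\|\lambda c\|_{\min(p,q)}\lesssim\|c\|_{\max(p,q)}$ for all finite sequences $c\geq0$. Hence $\lambda\in\ell^\rho$.

If $u\le r$, then $s=0$, and we may take $a_k=1_{\{2^kn_k\}}$ and $\lambda_k=1$. This is a contradiction, so $u>r$. If $r<1$, we are now in case (ii).

If $r=1$, then $s=d/u'>0$. Take $\lambda_k=k^{-1/u'}$ and $a_k=\lambda_k2^{-kd}1_{2^k(n_k+[-1,1]^d)}$. These kernels qualify, since
$$\|a_k\|_{K_u^{s,t}}\lesssim(2^kk^{1/d})^s\|a_k\|_u\lesssim1 .$$
Hence $\rho>u'$.

**Step 3: $1<p<\infty$ if $r=1$.** For $1\le k\le L$ take $a_k=4^{-kd}1_{B_{2k}}$, so that $\|a_k\|_{K_u^{s,t}}\approx\|a_k\|_1\approx1$. Let $V_k$ be the union of the cubes of $\mathcal D_0$ within distance $\sqrt d$ of $B_k$. The sets $V_k$ have bounded overlap.

If $p=1<q$, take $b_k=1_U$. Then $A_kb_k$ is supported in $V_k$ and has integral $\approx1$. So (10) gives $L\lesssim L^{1/q}$.

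If $q<p=\infty$, take $b_k=1_{V_k}$. Then $A_kb_k\approx1$ on $U$. So (10) gives $L^{1/q}\lesssim1$.

Both conclusions fail for large $L$. Thus (iii) holds. ∎
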